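\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sym}{\mathsf S}

\title{Solutions to the 2D Incompressible Euler Equations\\ that Branch at Every Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We construct a family of solutions of the unforced planar Euler equation with a common initial datum, in which every member splits into a continuum of other members at every time in $[0,1)$. Two members that have separated never meet again. The vorticities lie in every finite $L^p$ and are smooth away from one fixed point, and such data are dense among threefold symmetric vorticities. The mechanism is an infinite chain of dipole encounters, which creates one free binary choice at a prescribed time. We run one chain for each rational time.
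\end{abstract}

\tableofcontents

\section{Introduction}
We study the Euler equation on the plane, with no external force:
\begin{equation}\label{eq:euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=K*\omega,\qquad K(x)=\frac{x^\perp}{2\pi|x|^2}.
\end{equation}
It is now known that an initial vorticity in $\bigcap_{p<\infty}L^p$ can have two solutions. We ask what happens afterwards. Once a solution has chosen a branch, must the equation determine it again, at least on some later interval or at some later instant? We show that the answer is no.

\paragraph*{Uniqueness and nonuniqueness.}
Yudovich proved uniqueness for bounded vorticity~\cite{Y63} and for slowly growing $L^p$ norms~\cite{Y95}. Vishik~\cite{V99} proved it for solutions whose vorticity stays in $\mathrm{BMO}$. For $L^p$ vorticity, solutions exist~\cite{DM}. With a force, they need not be unique~\cite{V18}, even in supercritical Sobolev spaces~\cite{CFMS}.

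The unforced problem was settled in 2026. Choi~\cite{Choi}, whose paper is our starting point, obtained two solutions from a cascade of quadrupoles that break into dipoles. Hou, Qin, Song and Zhang found this mechanism independently~\cite{HQSZ1}, and they identified the sharp growth of the $L^p$ norms for arrays of neutral vortices~\cite{HQSZ2}. Coiculescu~\cite{Coi} used concentric unstable rings. A further construction, the Hexagon manuscript, is discussed in~\cite{Choi,HQSZ1}. In~\cite{Coi,HQSZ2} one solution is stationary, so by time translation that particular solution can be left at any time. None of the theorems in~\cite{Choi,Coi,HQSZ1,HQSZ2} says that the departing solution can branch again.

\paragraph*{Branching at every time.}
Two classical results describe opposite possibilities. A Leray solution of the three-dimensional Navier--Stokes equations is locally unique when restarted from almost any time~\cite{Leray}. In contrast, Lavrentieff~\cite{Lav} and Hartman~\cite{Har} found continuous ordinary differential equations whose solutions branch at every point. Convex integration~\cite{DLS} gives Euler flows with similar freedom, but their vorticity is not transported by a flow. We obtain the Lavrentieff--Hartman phenomenon for a family of solutions that are classical away from one point.

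\paragraph*{Multiscale constructions.}
An unstable equilibrium is a poor way to store a choice for later, since the first branching disturbs it. We use dipoles in free flight instead. They are sensitive only during one scheduled encounter. The two outcomes of a chain of encounters differ by exchanging even and odd scales. This alternation is borrowed from Palasek~\cite{Pal} and Coiculescu and Palasek~\cite{CP}. Nonuniqueness through infinitely many collisions is familiar for hard spheres~\cite{Lan}. Our deflection comes from Darwin's drift~\cite{Dar}. As in~\cite{EJ,Coi}, we use rotational symmetry to weaken the effect of large scales on small ones.

\paragraph*{Point vortices and their realization by smooth cores.}
Concentrated vortices follow the point-vortex system~\cite{MP}, and nearly radial ones stay concentrated for long times~\cite{Meyer}. We follow the method of high-order approximation and Arnold's energy~\cite{Arn}, developed for concentrated vortices in~\cite{Gal,DDMW,DG}. The version needed here, with estimates uniform in the number of scales, is proved in Sections~\ref{sec:cores} and~\ref{sec:finite}.

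\paragraph*{Main theorem.}
Identify $\R^2$ with $\mathbb C$ and put $\zeta=e^{2\pi i/3}$. A function is \emph{threefold symmetric} if $f(\zeta x)=f(x)$. Let $Q=\mathbb Q\cap[0,1)$.

\begin{theorem}\label{thm:main}
Let $f\in C_c^\infty(\R^2\setminus\{0\})$ be threefold symmetric and let $\delta>0$. There exist a threefold symmetric function $\omega_0$ and vorticities $\omega^\sigma$, indexed by all maps $\sigma:Q\to\{0,1\}$, such that
\begin{enumerate}[label=(\roman*)]
\item $\omega_0-f$ has integral zero and is supported in $B(0,\delta)$, and $\|\omega_0-f\|_{L^p}\le\delta$ for $1\le p\le1/\delta$.
\item Each $\omega^\sigma$ is a compactly supported renormalized solution of \eqref{eq:euler} with $\omega^\sigma(0)=\omega_0$. It belongs to $C([0,1];L^p)$ for all $1\le p<\infty$ and is smooth in $x\ne0$. For every $l\ge0$,
\begin{equation}\label{eq:symbol}
|\nabla^l\omega^\sigma(t,x)|\le C_l|x|^{-l}\Bigl(\log\frac1{|x|}\Bigr)^{C_l},\qquad 0<|x|\le\tfrac13,\quad 0\le t\le1.
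\end{equation}
\item For every $t\in[0,1]$,
\[ \omega^\sigma(t)=\omega^{\sigma'}(t)\quad\Longleftrightarrow\quad\sigma=\sigma'\ \text{ on }Q\cap[0,t). \]
\end{enumerate}
\end{theorem}

Thus a fresh choice is made at each rational time, whatever the earlier choices were. Irrational times are branching times as well.

\begin{corollary}\label{cor:every}
For every $\sigma$ and every real $t\in[0,1)$, a continuum of members of the family coincide with $\omega^\sigma$ on $[0,t]$ and are pairwise different at every time in $(t,1]$.
\end{corollary}

Making the choices at random gives an Euler flow that cannot be predicted from its complete past over any interval, however short.

\begin{corollary}\label{cor:random}
There is a Borel probability measure on $C([0,1];L^2)$, carried by solutions with datum $\omega_0$ and the properties in (ii), such that for all $0\le t<t'\le1$ the conditional law of $\omega(t')$ given $\omega|_{[0,t]}$ almost surely has no atoms.
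\end{corollary}

\begin{remark}
One may take $f=0$, and then the velocities have finite energy. The bounds \eqref{eq:symbol} give $\omega^\sigma\in C([0,1];W^{s,p})$ whenever $s\ge0$, $1\le p<\infty$ and $sp<2$. For $sp\ge2$ this space embeds in $\mathrm{BMO}$, where no branching is possible~\cite{V99}. The theorem concerns the constructed family on a finite time interval. We do not claim that every weak solution with datum $\omega_0$ branches at every time.
\end{remark}

\subsection{The dipole motion}
A dipole of level $n$ has width $\ell_n=1/n!$ and speed $V_n=n^{20}\ell_n$. A \emph{chain} contains one dipole of each large level. It is aimed so that dipole $n$ passes dipole $n+1$ at a time $\tau_n$, at a distance comparable to $\ell_n$. As $n\to\infty$, these times decrease to a prescribed $q\in Q$.

If the encounter takes place, dipole $n$ turns through an angle of order $n^{-3}$. It then flies a distance of order $n^{35/2}\ell_{n-1}$ before its next appointment, and it misses dipole $n-1$ by a wide margin. If the encounter does not take place, dipole $n$ keeps its course and meets dipole $n-1$. Hence
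\[ n+1\text{ straight}\ \Longrightarrow\ n\text{ deflected},\qquad n+1\text{ deflected}\ \Longrightarrow\ n\text{ straight}. \]
There is no first encounter. Either the even levels or the odd levels can be the deflected ones, and the state at time $q$ does not decide which.

\subsection{Independence of the chains}
A chain scheduled for time $q$ must keep its aim throughout $[0,q]$, to an accuracy that improves without bound as $n\to\infty$. A fixed strain produced by an earlier choice would ruin it. We therefore let all chains accumulate at the origin and add their two rotated copies. The strain from large scales then vanishes at the origin, for every choice. Different chains travel in different directions, and the exponents are arranged so that their dipoles never come close.

Section~\ref{sec:dipoles} proves these statements for point vortices, allowing small errors in the equations. Section~\ref{sec:cores} assigns an accurate smooth shape to each vortex. Section~\ref{sec:finite} shows that transported cores keep these shapes. Section~\ref{sec:limit} passes to infinitely many levels.

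\section{Dipole dynamics and cascade mechanism}\label{sec:dipoles}

\subsection{Equations and the drift past a dipole}
In complex notation, $K(z)=i/(2\pi\bar z)$. A dipole has circulations $\pm\Gamma$ at $X\pm d/2$. In isolation, $d$ is constant and
\begin{equation}\label{eq:self}
\dot X=-\frac{i\Gamma}{2\pi\bar d}.
\end{equation}
For $\Gamma=2\pi$ and $d=i$ its velocity is $1$. A fluid particle at position $Z$ relative to this dipole satisfies
\begin{equation}\label{eq:passive}
Z'=U(Z)-1,\qquad U(Z)=\frac{i}{\bar Z+i/2}-\frac{i}{\bar Z-i/2}.
\end{equation}

\begin{lemma}\label{lem:drift}
For $a\in\R$ and large $b$, equation \eqref{eq:passive} has a unique solution $Z_{a,b}$ with $Z_{a,b}(s)=a+ib-s+o(1)$ as $s\to-\infty$. It satisfies
\[ Z_{a,b}(s)=a+\Delta(b)+ib-s+o(1)\qquad(s\to+\infty), \]
where $\Delta$ is real and smooth, $|\Delta'(b)|\le Cb^{-2}$, and $\Delta'(b)\ne0$ for some arbitrarily large $b$. Every solution of $D'=\nabla U(Z_{a,b})D$ has limits at $\pm\infty$, and
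\begin{equation}\label{eq:shear}
D(+\infty)=D(-\infty)+\Delta'(b)\im D(-\infty).
\end{equation}
\end{lemma}

\begin{proof}
We have $|\nabla^lU|\le C_l|Z|^{-2-l}$ for $|Z|\ge1$. For large $b$, the equation $Z(s)=a+ib-s+\int_{-\infty}^sU(Z)$ is therefore solved by contraction, with smooth dependence on $(a,b)$. Changing $a$ translates time.

On $|Z|>1$, the field $U$ has a single-valued stream function and a single-valued potential $\phi$, both vanishing at infinity. Conservation of the stream function of $U-1$ gives $\im Z\to b$ as $s\to+\infty$. Moreover $\frac d{ds}\phi(Z)=|U|^2-\re U$, so
\[ \Delta(b)=\int_\R\re U(Z)\,ds=\int_\R|U(Z)|^2\,ds\in(0,Cb^{-3}]. \]
Hence $\Delta$ is not eventually constant. The functions $\partial_aZ$ and $\partial_bZ$ solve the linearized equation. Their limits are $1,i$ at $-\infty$ and $1,\Delta'(b)+i$ at $+\infty$, which proves \eqref{eq:shear}. The bound for $\Delta'$ follows from $\int|\nabla U(Z)|\,ds\le Cb^{-2}$.
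\end{proof}

\subsection{Scales and reference trajectories}
Set
\begin{equation}\label{eq:scales}
\ell_n=\frac1{n!},\quad V_n=n^{20}\ell_n,\quad\Gamma_n=2\pi V_n\ell_n,\quad t_n=\sum_{m\ge n}m^{-3/2},\quad R_n=V_{n+1}(t_n-t_{n+1}).
\end{equation}
Then $R_n\sim n^{-5/2}V_n=n^{35/2}\ell_n$.

Enumerate $Q$ as $q_1,q_2,\dots$, and put $\varphi_k=2^{-k}/10$ and $\eta_k=10^{-3}\varphi_k$. Choose $b_k$ with $\Delta'(b_k)\ne0$, so large that $b_k^{-2}/\eta_k$ is smaller than a suitable absolute constant. Chain $k$ has levels $n\ge n_k$. The increasing sequence $n_k$ is chosen so that
\begin{equation}\label{eq:nk}
\log(n_k-2)\ge k+\eta_k^{-1}+b_k+|\Delta'(b_k)|^{-1}+\max_{k'<k}|q_k-q_{k'}|^{-1}.
\end{equation}
In particular, at most $\log n$ chains have a dipole of level $n$. Lemma~\ref{lem:encounter} imposes one more lower bound on $n_k$, depending only on $b_k$. Throughout the paper $n_1$ is taken large. Implicit constants are independent of $n$, $k$, $\sigma$, and the cutoff $N$ introduced below.

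We omit $k$ when the chain is fixed. Define
\begin{equation}\label{eq:reference}
\begin{gathered}
\tau_n=q_k+t_n,\qquad e_n=e^{i(\varphi_k+n\pi/4)},\qquad P_n=\sum_{m\ge n}(R_me_{m+1}-ib\ell_me_m),\\
X_n^0(t)=P_n+V_ne_n(t-\tau_n),\qquad d_n^0=i\ell_ne_n.
\end{gathered}
\end{equation}
This is the free motion \eqref{eq:self} with $\Gamma=\Gamma_n$. We have $P_n=R_n(e_{n+1}+O(1/n))$ and
\begin{equation}\label{eq:aim}
X_{n+1}^0(\tau_n)-X_n^0(\tau_n)=ib\ell_ne_n.
\end{equation}
Each dipole is accompanied by its rotations through $\zeta$ and $\zeta^2$. Put
\[ \varrho_n(t)=R_n+V_n|t-\tau_n|,\qquad I_n=\{t:|t-\tau_n|\le R_n/V_n\}. \]
The intervals $I_n$ of one chain are disjoint, and $R_n\le\varrho_n\le3V_n$ on $[0,1]$.

The \emph{tube} of the dipole at time $t$ is the closed disk of radius $\eta_k\varrho_n(t)$ about $X_n^0(t)$. The rotated copies have the rotated tubes. Dipoles $n$ and $n+1$ in the same copy of the same chain are called \emph{partners} during $I_n$.

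\begin{lemma}\label{lem:separation}
Let $t\in[0,1]$. Consider two distinct dipoles, of levels $n\le m$, that are not partners at time $t$. Let $\varrho,\varrho'$ be their values of the function above. Then their tubes are at distance at least $n^{-1/10}\max\{\varrho,\varrho'\}$.
\end{lemma}

\begin{proof}
Since $e_n$ and $e_{n+1}$ make an angle $\pi/4$, every point $x$ of a tube satisfies $\varrho/4\le|x|\le2\varrho$. The claim follows whenever $\varrho/\varrho'\notin[10^{-2},10^2]$. It is also clear for two copies of one dipole.

Suppose the dipoles have the same chain index. If $m\ge n+2$, then
\[ \varrho'\le R_m+V_m(m-n)n^{-3/2}+V_m|t-\tau_n|\lesssim\varrho/n. \]
If $m=n+1$, write $V_n(t-\tau_n)=sR_n$. After a common rotation, and up to errors $O(\varrho/n)$, the two centers are $R_n(e_{n+1}+se_n)$ and $R_n\zeta^he_{n+1}$, with $h\in\{0,1,2\}$. For $h=0$ we have $|s|\ge1$, since the dipoles are not partners. For $h\ne0$, the point $\zeta^he_{n+1}$ is at distance more than $0.44$ from the line $e_{n+1}+\R e_n$. In both cases the distance between these points is at least $(1+|s|)R_n/8=\varrho/8$, and $\varrho'\le2\varrho$.

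Now suppose the chain indices $k,k'$ differ. If $m\ge n+3$, then $\varrho'\le3V_m\lesssim n^{-1/2}\varrho$. Let $m\le n+2$. By \eqref{eq:nk}, at least one of the dipoles has $|t-\tau|\ge1/(3\log n)$. Its value of $\varrho$ lies between $cn^{-h}V_n/\log n$ and $Cn^{-h}V_n$ for some $h\in\{0,1,2\}$.

If the other dipole has $\varrho\le n^{1/4}R$, with $R$ its own radius from \eqref{eq:scales}, then its value of $\varrho$ lies between $cn^{-h'-5/2}V_n$ and $Cn^{-h'-9/4}V_n$ for an integer $h'$. The two values differ by a factor at least $cn^{1/4}/\log n$, and we are done.

Otherwise both tubes are far along their lines. The arguments of their points lie within $4\eta_k+Cn^{-1/4}$ of $\varphi_k+\frac\pi{12}\mathbb Z$ and within $4\eta_{k'}+Cn^{-1/4}$ of $\varphi_{k'}+\frac\pi{12}\mathbb Z$, respectively. These arguments differ by at least $\frac13\max\{\varphi_k,\varphi_{k'}\}\ge1/\log n$, which gives the claim.
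\end{proof}

\subsection{The perturbed point-vortex system}
Fix $N$ and $\sigma$, and retain the levels $n\le2N$. An index $i$ denotes a vortex in an unrotated dipole. It has a level $n$, a length $\ell_i=\ell_n$, a circulation $\Gamma_i=\pm\Gamma_n$ and a position $z_i$. We consider
\begin{equation}\label{eq:pv}
\dot z_i=\sum_{(j,h)\ne(i,0)}\Gamma_jK(z_i-\zeta^hz_j)+E_i(t),\qquad |E_i|\le n^{-30}\ell_n,
\end{equation}
where $h\in\{0,1,2\}$. The initial positions are $X_n^0(0)\pm d_n^0/2$.

The choice $\sigma$ enters only at the last level. Put
\[ \kappa_n=-\frac{\Delta'(b_k)}{\sqrt2}\,n^{-3}. \]
If $\sigma(q_k)=0$, then at time $\tau_{2N}$ we add $\kappa_{2N}\ell_{2N}e_{2N}$ to the vector $d_{2N}$ of chain $k$, keeping its center fixed. If $\sigma(q_k)=1$, we do nothing. These jumps are part of the definition of a solution of \eqref{eq:pv}.

Our \emph{bootstrap assumption} is that each dipole lies in its tube and satisfies $|d_n-d_n^0|\le\eta_k\ell_n$. The \emph{remote terms} in the equations of a dipole are the errors $E_i$ and the fields of all other dipoles, except its current partner.

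\begin{lemma}\label{lem:remote}
Under the bootstrap assumption, the remote terms contribute at most $n^{-29}\ell_n$ to $|\dot d_n|$ and at most $n^{-29}V_n$ to $|\dot X_n|$.
\end{lemma}

\begin{proof}
At distance $r\ge2\ell_m$, a dipole of level $m$ induces velocity $O(\Gamma_m\ell_m/r^2)$ and velocity gradient $O(\Gamma_m\ell_m/r^3)$. If $m>n$, Lemma~\ref{lem:separation} bounds its gradient on the tube of level $n$ by
\[ Cn^{3/10}\Gamma_m\ell_m\varrho_n^{-3}\lesssim n^{-52}m^{20}(\ell_m/\ell_n)^3. \]

Let $m\le n$. The joint field of the three copies is antiholomorphic in $B(0,\varrho_m/5)$ and bounded there by $C\Gamma_m\ell_m/\varrho_m^2$. By symmetry it vanishes to second order at the origin. We use this when $\varrho_n\le\varrho_m/100$, and Lemma~\ref{lem:separation} otherwise. In both cases the gradient of the remote part is at most
\[ Cm^{2/5}\Gamma_m\ell_m\varrho_n\varrho_m^{-4}\lesssim m^{2/5-50}n^{20}\ell_n/\ell_m. \]

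In each case the velocity is at most $C\varrho_n\le CV_n$ times the stated bound. Summing over $m$, with at most $\log m$ chains per level, gives $Cn^{2/5-30}\log n$. Adding $E_i$ proves the lemma.
\end{proof}

\subsection{One encounter}
Before $I_n$, dipole $n$ has had no partner. By Lemma~\ref{lem:remote},
\begin{equation}\label{eq:before}
|d_n-d_n^0|\le n^{-29}\ell_n,\qquad|X_n-X_n^0|\lesssim n^{-9}\ell_n\qquad\text{before }I_n.
\end{equation}
Let $J_n$ be the interval between $I_n$ and $I_{n-1}$. For $n=n_k$, let it consist of all times after $I_n$. We call dipole $n$
\begin{itemize}
\item \emph{straight} if $|d_n-d_n^0|\le n^{-28}\ell_n$ on $I_n\cup J_n$;
\item \emph{deflected} if $|d_n-d_n^0|\le n^{-3}\ell_n$ on $I_n$, and $|d_n-d_n^0-\kappa_n\ell_ne_n|\le|\kappa_n|\ell_n/100$ on $J_n$.
\end{itemize}
In both cases we also require that the velocity induced by its partner has absolute integral at most $\ell_n$ over $I_n$. All statements are restricted to the times at which the solution is defined and the bootstrap assumption has not failed.

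By \eqref{eq:self}, adding $\kappa\ell_ne_n$ to $d_n^0$ changes the velocity by $-i\kappa V_ne_n+O(\kappa^2V_n)$. Also $V_n|J_n|=R_{n-1}(1+O(1/n))$ and $V_n|I_n|=O(R_{n-1}/n)$. At the beginning of $I_{n-1}$ we therefore have
\begin{equation}\label{eq:offset}
\begin{aligned}
|X_n-X_n^0|&\le2\ell_n&&\text{if $n$ is straight},\\
X_n-X_n^0&=-i\kappa_nR_{n-1}e_n(1+\vartheta),\quad|\vartheta|\le\tfrac1{50},&&\text{if $n$ is deflected}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:encounter}
Let $n_k\le n<2N$, with $n_k$ large in terms of $b_k$, and assume the bootstrap bounds.
\begin{enumerate}[label=(\roman*)]
\item If dipole $n+1$ is straight, then dipole $n$ is deflected. After $I_n$ we have $|d_{n+1}-d_{n+1}^0|\ge\frac12|\Delta'(b)|\ell_{n+1}$.
\item If dipole $n+1$ is deflected, then dipole $n$ is straight. After $I_n$ we have $|d_{n+1}-d_{n+1}^0|\le2(n+1)^{-3}\ell_{n+1}$.
\end{enumerate}
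In both cases $|d_{n+1}-d_{n+1}^0|\le Cb^{-2}\ell_{n+1}$ at all times. During $I_n$, the two centers stay at distance at least $b\ell_n/4$, and the field of dipole $n$ displaces dipole $n+1$ by at most $\ell_n$.
\end{lemma}

\begin{proof}
On $I_n$ use the time $s=V_n(t-\tau_n)/\ell_n\in[-S,S]$, where $S\sim n^{35/2}$. Set
\[ Z=\frac{X_{n+1}-X_n}{\ell_ne_n},\qquad A=\frac{d_n}{\ell_ne_n},\qquad D=\frac{d_{n+1}}{\ell_{n+1}e_n}. \]
By \eqref{eq:aim}, the reference values are $Z^0=ib-s(1+O(1/n))$, $A^0=i$ and $D^0=ie^{i\pi/4}$. While $|Z|\ge10$, Lemma~\ref{lem:remote} gives
\begin{equation}\label{eq:window}
\begin{gathered}
|A'|\lesssim n^{-3}|Z|^{-3}+n^{-49},\qquad|D'|\lesssim|Z|^{-3}+n^{-49},\\
|(Z-Z^0)'|\lesssim|A-i|+n^{-1}|D-D^0|+|Z|^{-2}+n^{-29}.
\end{gathered}
\end{equation}

(i) By \eqref{eq:before} and \eqref{eq:offset}, $Z-Z^0=O(1/n)$ at $s=-S$. Write $s_\pm=\max\{\pm s,0\}$. As long as $|Z|\ge(b+|s|)/4$, integration of \eqref{eq:window} yields
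\begin{equation}\label{eq:hit}
\begin{gathered}
|A-i|\lesssim\frac{n^{-3}}{(b+s_-)^2}+n^{-29},\qquad|D-D^0|\lesssim\frac1{(b+s_-)^2}+n^{-28},\\
|Z-Z^0|\lesssim\frac1{b+s_-}+\frac{1+s_+}n.
\end{gathered}
\end{equation}
Since $|Z^0|\ge(b+|s|)/2$, the lower bound on $|Z|$ improves and holds on the whole interval.

Keep $b$ fixed and let $n\to\infty$ along any sequence of such encounters. On bounded intervals,
\[ Z'=U(Z)-1+o(1),\qquad D'=\nabla U(Z)D+o(1). \]
By \eqref{eq:hit}, every limit has $Z=Z_{0,b}$ and $D(-\infty)=D^0$. The variation of $D$ on $[s,S]$ is $O(s^{-2}+n^{-31})$ for $s>0$. Thus \eqref{eq:shear} gives
\[ D(S)-D^0=\Delta'(b)/\sqrt2+o(1), \]
where the error tends to zero at a rate depending only on $b$.

The mutual interaction of the four vortices preserves their impulse $\Gamma_nd_n+\Gamma_{n+1}d_{n+1}$, because $K$ is odd. Hence
\[ A(S)-i=-\frac{\Gamma_{n+1}\ell_{n+1}}{\Gamma_n\ell_n}\bigl(D(S)-D^0\bigr)+O(n^{-29})=\kappa_n+o(n^{-3}). \]
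On $J_n$, dipole $n$ feels only remote terms. The same is true of dipole $n+1$ at all times after $I_n$. This proves (i) once $n_k$ is large.

(ii) Let $\beta$ be the value of $Z-Z^0$ at $s=-S$. Formulas \eqref{eq:offset} and \eqref{eq:nk} give
\[ |\beta|\asymp|\kappa_{n+1}|S,\qquad|\beta|\ge n^{14},\qquad|\im\beta|\ge|\beta|/2. \]
It follows that $|Z^0+\beta|\ge(|\beta|+|s|)/10$. As long as $|Z|\ge(|\beta|+|s|)/20$, \eqref{eq:window} shows that $A$ changes by $O(n^{-31})$, that $D$ changes by $O(n^{-28})$, and that
\[ |Z-Z^0-\beta|\lesssim1+n^{-1}|\kappa_{n+1}|S\lesssim|\beta|/n. \]
The lower bound on $|Z|$ again improves, and (ii) follows from Lemma~\ref{lem:remote}.

The remaining assertions follow from these bounds and from $\int|Z|^{-2}ds\lesssim1/b$.
\end{proof}

\subsection{The cascade by induction}

\begin{proposition}\label{prop:cascade}
Let $z$ solve \eqref{eq:pv} on $[0,t_*]\subset[0,1]$. Then every dipole stays in its tube, and
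\begin{equation}\label{eq:margins}
2n^{17}\ell_n\le|z_i|\le\tfrac12n^{21}\ell_n,\qquad|z_i-\zeta^hz_j|\ge\tfrac9{10}\max\{\ell_i,\ell_j\}\quad\text{for }(j,h)\ne(i,0).
\end{equation}
For $n_k<n\le2N$ and all times after $I_{n-1}$, the dipole of level $n$ in chain $k$ satisfies
\begin{equation}\label{eq:record}
\frac{|d_n-d_n^0|}{\ell_n}\le\frac2{n^3}\ \text{ if $n+\sigma(q_k)$ is even},\qquad\frac{|d_n-d_n^0|}{\ell_n}\ge\frac1{2\log n}\ \text{ if it is odd}.
\end{equation}
\end{proposition}

\begin{proof}
Work up to the first failure of the bootstrap assumption. The dipole of level $2N$ has no partner during $I_{2N}$. By Lemma~\ref{lem:remote}, it is deflected if $\sigma(q_k)=0$ and straight otherwise. Descending induction with Lemma~\ref{lem:encounter} shows that dipole $n$ is deflected when $n+\sigma(q_k)$ is even and straight when it is odd. The same lemma gives \eqref{eq:record}.

At all times $|d_n-d_n^0|\le Cb^{-2}\ell_n$. Using \eqref{eq:before} and integrating from the beginning of $I_n$, we obtain
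\[ |X_n-X_n^0|\le Cb^{-2}\varrho_n+C\ell_{n-1}. \]
Since $\ell_{n-1}\ll\eta_kR_n$, the choice of $b_k$ improves both bootstrap bounds by a factor two. The jumps at level $2N$ are too small to use up this margin. The system is finite, so the bootstrap assumption never fails. Finally, \eqref{eq:margins} follows from Lemmas~\ref{lem:separation} and~\ref{lem:encounter}.
\end{proof}

\section{Smooth core approximation of point vortices}\label{sec:cores}

\subsection{Core equations and external field}
In polar coordinates $(r,\theta)$ for $y\in\R^2$, write $I=r^2/2$. Fix a smooth nonincreasing radial profile $\bar\omega=F(I)$ with integral one, constant for $r\le1$ and zero for $r\ge2$. For a vortex $i$ of level $n$, set
\[ \varepsilon=n^{-30},\qquad a_i=\varepsilon\ell_n,\qquad M_i=\Gamma_i/a_i^2=\pm2\pi n^{80},\qquad\lambda=n^{-55}. \]
We replace the vortex by the \emph{core} $M_iw_i((x-z_i)/a_i)$. Here $w_i$ is a probability density with centroid zero, supported in $B_3=B(0,3)$.

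Let $\mathcal Z$ be the set of configurations with
\[ n^{17}\ell_n<|z_i|<n^{21}\ell_n,\qquad|z_i-\zeta^hz_j|>\tfrac12\max\{\ell_i,\ell_j\}\quad\text{for }(j,h)\ne(i,0). \]
Summing the logarithmic kernel over the rotated copies gives
\[ \mathcal G_{ij}(x,x')=\frac1{2\pi}\log|x^3-x'^3|\quad(j\ne i),\qquad\mathcal G_{ii}(x,x')=\frac1{2\pi}\log|x^2+xx'+x'^2|. \]
Let $z\in\mathcal Z$, $|x-z_i|\le4a_i$ and $|x'-z_j|\le4a_j$, where $j$ has level $m$. For $|\alpha|\ge1$,
\begin{equation}\label{eq:kernel}
\frac{|\Gamma_j|}{\ell_n^2}\bigl|(\ell_n\nabla_x)^\alpha(\ell_m\nabla_{x'})^{\alpha'}\mathcal G_{ij}\bigr|\le C_{\alpha,\alpha'}
\begin{cases}
m^{20}(\ell_m/\ell_n)^2,&m\ge n,\\
m^{20}\ell_m/\ell_n,&n-4\le m<n,\\
n^{42}m^{-31}\ell_n/\ell_m,&m\le n-5.
\end{cases}
\end{equation}
The first two cases use only the separation in $\mathcal Z$. In the third, $|x|\ll|x'|$, and we differentiate $\log|1-x^3/x'^3|$. The sum of \eqref{eq:kernel} over all $j$ is $O(n^{24}\log n)$. The sum over $|m-n|>1100$ is $O(n^{-1000})$.

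Define the stream function of the nearby levels and its mean velocity by
\[ \psi_i(x)=\sum_{j:\,|m-n|\le1100}\Gamma_j\int\mathcal G_{ij}(x,z_j+a_jy)w_j(y)\,dy,\qquad Y_i=\int\nabla^\perp\psi_i(z_i+a_iy)w_i(y)\,dy. \]
Let $p_i(y)$ be $\Gamma_i^{-1}\psi_i(z_i+a_iy)$ minus the affine function that makes $p_i(0)=0$ and $\int w_i\nabla p_i=0$. Write $Gw=\frac1{2\pi}\log|\cdot|*w$. Since $\int w\nabla Gw=0$, the transport of core $i$ is equivalent to
\begin{equation}\label{eq:core}
\dot z_i=Y_i^{\rm full},\qquad M_i^{-1}\partial_tw_i+\nabla^\perp(Gw_i+p_i^{\rm full})\cdot\nabla w_i=0.
\end{equation}
The superscript means that all the other vorticity is included in $\psi_i$.

By \eqref{eq:kernel},
\begin{equation}\label{eq:size}
|Y_i|\lesssim\ell_nn^{24}\log n,\qquad\|p_i\|_{C^l(B_4)}\le C_l\lambda,\qquad\|\nabla^3p_i\|_{L^\infty(B_4)}\lesssim\lambda\varepsilon.
\end{equation}
The first moments of the $w_j$ vanish. Taylor's formula therefore shows that $Y_i$ differs from the sum in \eqref{eq:pv} by $O(n^{25}\varepsilon^2\ell_n)=O(n^{-35}\ell_n)$.

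Consider two families $w,\tilde w$ at the same positions, and put $\gamma=\max_{|m-n|\le1100}\|w_j-\tilde w_j\|_{L^1}$. Each difference $w_j-\tilde w_j$ annihilates affine functions, so
\begin{equation}\label{eq:lipschitz}
|Y_i-\tilde Y_i|\lesssim n^{25}\ell_n\gamma,\qquad\|p_i-\tilde p_i\|_{C^l(B_4)}\le C_l\lambda\varepsilon\gamma.
\end{equation}
For the second bound, changing the sources gains a factor $\varepsilon^2$. Changing $w_i$ in the affine normalization costs only $\gamma\|\nabla^3p_i\|_{L^\infty}$.

\subsection{The linearized operator}
Let $\mathcal A=\{1/2\le r\le3\}$, and put
\[ \mu=-F'(I)\ge0,\qquad\nu=\partial_I(G\bar\omega)>0,\qquad\langle g,h\rangle=\int gh\,\mu\,dy,\qquad\|g\|^2=\langle g,g\rangle. \]
The operator $\mathcal B_0g=\nu g+G(\mu g)$ is bounded and symmetric on $L^2(\mu)$, and it commutes with rotations.

\begin{lemma}\label{lem:linear}
If $g$ has zero mean on each circle centered at the origin, then
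\begin{equation}\label{eq:coercive}
\langle\mathcal B_0g,g\rangle\ge c\|g\|^2-C|\langle g,y\rangle|^2.
\end{equation}
If $\mathcal R\in C^\infty(\mathcal A)$ has zero circular means and $\langle\mathcal R,y\rangle=0$, there is $\chi\in C_c^\infty(B_4)$ with $\mathcal B_0\partial_\theta\chi=\mathcal R$ on $\mathcal A$. The map $\mathcal R\mapsto\chi$ is linear and continuous in $C^\infty$.
\end{lemma}

\begin{proof}
We have $\nabla\bar\omega=-\mu y$ and $\nabla G\bar\omega=\nu y$, so $\mathcal B_0y=0$. On the angular mode $l\ne0$, with $d\mathfrak m=\mu r\,dr$,
\[ (\mathcal B_0g)(r)=\nu(r)g(r)-\frac1{2|l|}\int\Bigl(\frac{r_<}{r_>}\Bigr)^{|l|}g(r')\,d\mathfrak m(r'), \]
where $r_<$ and $r_>$ are the smaller and larger of $r,r'$. For $|l|=1$ write $g=rh$. Since $\mathcal B_0y=0$, the quadratic form equals
\[ \frac14\iint r_<^2\,|h(r)-h(r')|^2\,d\mathfrak m(r)\,d\mathfrak m(r'). \]
This controls the squared distance of $g$ from the multiples of $r$. For $|l|\ge2$ the kernel is at most half the kernel for $|l|=1$, so the form is at least $\frac12\int\nu|g|^2d\mathfrak m$. This proves \eqref{eq:coercive}.

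Thus $\mathcal B_0$ is invertible on the invariant subspace of functions with zero circular means and $\langle g,y\rangle=0$. Solve $\mathcal B_0g=\mathcal R$ there, and define $g$ on all of $\mathcal A$ by $g=(\mathcal R-G(\mu g))/\nu$. The support of $\mu$ lies in the interior of $\mathcal A$, so elliptic regularity applied repeatedly gives smooth bounds for $g$. Integrate in $\theta$ and apply a fixed linear extension operator.
\end{proof}

\subsection{Shapes determined by the positions}
We look for core shapes of the form $\bar\omega\circ\Psi_i(z,\cdot)^{-1}$, where $\Psi_i(z,\cdot)$ preserves area. Given velocities $Y=(Y_j)$, define $\Theta_i[Y]$ by
\[ \nabla^\perp\Theta_i[Y]=(D_y\Psi_i)^{-1}M_i^{-1}\sum_jY_j\cdot\partial_{z_j}\Psi_i,\qquad\Theta_i[Y](0)=0. \]
The right side is divergence-free, so this is well defined. Along any path $z(t)$, the chain rule gives, for $W=w\circ\Psi_i$ and any stream function $H$,
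\begin{equation}\label{eq:conjugation}
\bigl(M_i^{-1}\partial_tw+\nabla^\perp H\cdot\nabla w\bigr)\circ\Psi_i=M_i^{-1}\partial_tW+\nabla^\perp\bigl(H\circ\Psi_i-\Theta_i[\dot z]\bigr)\cdot\nabla W.
\end{equation}

Let $\Sym$ be the class of families $(h_i)$ of smooth functions of $z\in\mathcal Z$ and $y$ with two properties. First, $h_i$ depends only on positions whose levels lie within a fixed distance of $n$. Second, each iterated derivative with respect to $\partial_y$ and $\ell_j\partial_{z_j}$ is bounded by a constant depending only on its order. The variable $y$ ranges over a fixed bounded set, clear from the context. Within a fixed distance of level $n$, the values of $\lambda$ are comparable and there are $O(\log n)$ vortices.

\begin{proposition}\label{prop:shapes}
There are area-preserving diffeomorphisms $\Psi_i(z,\cdot)$ of $\R^2$, with $\Psi_i-\mathrm{Id}\in\lambda\Sym$, such that $w_i^*=\bar\omega\circ\Psi_i^{-1}$ has centroid zero and the following holds. Let $Y^*,p^*$ be computed from $w^*$, and put
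\[ \mathcal H_i=(Gw_i^*+p_i^*)\circ\Psi_i-\Theta_i[Y^*]. \]
On $\mathcal A$ write $\mathcal H_i=\bar{\mathcal H}_i+\mathcal R_i$, where $\bar{\mathcal H}_i$ is the circular mean. Then
\[ \nu_i:=\partial_I\bar{\mathcal H}_i\in\nu+\lambda\Sym,\qquad\mathcal R_i\in\lambda^{18}\Sym. \]
For large $N$ and $n\le N$, the map $\Psi_i$ does not depend on $N$.
\end{proposition}

\begin{proof}
For any such maps, \eqref{eq:kernel} gives $p_i^*\in\lambda\Sym$ and $Y_i^*\in\ell_nn^{24}(\log n)\Sym$. Hence the derivation
\[ \mathcal D=M_i^{-1}\sum_jY_j^*\cdot\partial_{z_j} \]
maps $\Sym$ into $\lambda\Sym$. In particular $\mathcal H_i\in G\bar\omega+\lambda\Sym$. The choice $\Psi_i=\mathrm{Id}$ gives $\mathcal R_i\in\lambda\Sym$. Assuming $\mathcal R_i\in\lambda^l\Sym$ for all $i$, we gain one more power of $\lambda$.

By \eqref{eq:conjugation},
\[ \mathcal Dw_i^*+\nabla^\perp(Gw_i^*+p_i^*)\cdot\nabla w_i^*=(\mu\,\partial_\theta\mathcal R_i)\circ\Psi_i^{-1}. \]
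Multiply by $y$ and integrate. The left side vanishes, since the centroid is zero for all $z$ and $\int w_i^*\nabla(Gw_i^*+p_i^*)=0$. Thus $\langle\partial_\theta\mathcal R_i,\Psi_i\rangle=0$, and consequently $\langle\mathcal R_i,y\rangle\in\lambda^{l+1}\Sym$. After subtracting a linear function of this size from $\mathcal R_i$, Lemma~\ref{lem:linear} gives $\chi_i\in\lambda^l\Sym$ with
\[ \mathcal B_0\partial_\theta\chi_i-\mathcal R_i\in\lambda^{l+1}\Sym. \]

Let $\phi_i$ be the time-one map of $\nabla^\perp\chi_i$. Replace $\Psi_i$ by $\Psi_i\circ\phi_i+c_i$, where the translation $c_i\in\lambda^l\Sym$ restores the zero centroid. Do this for all $i$ at once. Each $w_j^*$ changes by $\lambda^l\Sym$. Therefore $p_i^*\circ\Psi_i$ and $\Theta_i[Y^*]$ change by $\lambda^{l+1}\Sym$.

The term $(Gw_i^*)\circ\Psi_i$ is unaffected by the translation. Modulo $\lambda^{2l}\Sym$, we have
\[ \bar\omega\circ\phi_i^{-1}=\bar\omega-\mu\,\partial_\theta\chi_i,\qquad(G\bar\omega)\circ\phi_i=G\bar\omega-\nu\,\partial_\theta\chi_i. \]
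Since $\Psi_i-\mathrm{Id}\in\lambda\Sym$, this term changes by $-\mathcal B_0\partial_\theta\chi_i$ modulo $\lambda^{l+1}\Sym$. That cancels $\mathcal R_i$ to the required order.

Seventeen steps prove the proposition. Each step enlarges the range of dependence by a bounded number of levels, which proves the last assertion.
\end{proof}

\section{Solutions with finitely many scales}\label{sec:finite}

For large $N$ and a given $\sigma$, we define the following system. Its total vorticity consists of a background, initially equal to $f$, together with all cores of levels $n\le2N$ and their rotated copies.
\begin{itemize}
\item The background and the cores with $n\le N$ are transported by the velocity of the total vorticity. For these cores, $z_i$ is the centroid, and \eqref{eq:core} holds.
\item For $N<n\le2N$ we prescribe $w_i=w_i^*(z)$ and $\dot z_i=Y_i^*(z)$, with the jumps at level $2N$ specified after \eqref{eq:pv}.
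\end{itemize}
Initially the positions are the reference positions and $w_i=w_i^*(z(0))$. The prescribed levels carry the choice $\sigma$ to the transported ones without an abrupt disturbance. They disappear in the limit.

Between the jumps, this is the Euler equation with a smooth external velocity, coupled to finitely many ordinary differential equations. The particle-trajectory method~\cite[Chapter 4]{MB} gives a unique smooth solution. It continues as long as the positions stay in a compact subset of $\mathcal Z$ and the supports stay separated.

\begin{proposition}\label{prop:finite}
The solution exists on $[0,1]$, and its positions solve \eqref{eq:pv}. For $n\le N$, the density $w_i$ is supported in $B_3$ and satisfies
\begin{equation}\label{eq:smooth}
\|w_i(t)\|_{C^l}\le C_ln^{C_l},\qquad0\le t\le1,\quad l\ge0.
\end{equation}
The background stays outside a fixed disk about the origin, and it is bounded in each $C^l$. All bounds are uniform in $N$ and $\sigma$.
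\end{proposition}

\begin{proof}
For $n\le N$ set $W_i=w_i\circ\Psi_i$, so that $W_i(0)=\bar\omega$. On an interval $[0,t_*]$ assume, for all transported cores,
\begin{equation}\label{eq:bootstrap}
z\in\mathcal Z,\qquad\supp W_i\subset B_{5/2},\qquad\|W_i-\bar\omega\|_{L^2}\le|M_i|^{-10}.
\end{equation}

\emph{Step 1. The background and the positions.}
The velocity induced by the background is log-Lipschitz and vanishes at the origin. The total absolute circulation of the cores, and the radius of their support, tend to zero as $n_1\to\infty$. Hence the background stays outside a disk $B(0,r_f)$, where $r_f>0$ depends only on $f$. The field of the cores is uniformly smooth there, so the usual Euler estimates bound all derivatives of the background.

By symmetry, the velocity induced by the background is $O(|x|^2)$ near the origin. Its contribution to the sum of \eqref{eq:kernel} is therefore at most $C_fn^{42}\ell_n$. This is smaller than the contribution $O(n^{-1000})$ of the omitted levels.

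The comparison following \eqref{eq:size} now shows that all positions solve \eqref{eq:pv}, with errors $O(n^{-35}\ell_n)$. By \eqref{eq:margins}, the condition $z\in\mathcal Z$ holds with a strict margin.

\emph{Step 2. The displacement of the level curves.}
Fix a transported core, drop its index, and write $M=|M_i|$. Use the time $s=M_it$, which ranges over an interval of length at most $M$. Put
\[ G_\Psi h(y)=\frac1{2\pi}\int\log|\Psi(y)-\Psi(y')|\,h(y')\,dy'. \]
By \eqref{eq:core} and \eqref{eq:conjugation}, $W$ is transported on $\mathcal A$ by the stream function
\[ \bar{\mathcal H}_i+G_\Psi(W-\bar\omega)+e,\qquad e=\mathcal R_i+(p_i^{\rm full}-p_i^*)\circ\Psi-\Theta_i[\dot z-Y^*]. \]
For the prescribed cores, $w_j=w_j^*$ and $\dot z_j=Y_j^*$. For the transported ones we use \eqref{eq:lipschitz} and \eqref{eq:bootstrap}. This gives
\begin{equation}\label{eq:e}
\|e\|_{C^l(\mathcal A)}\le C_l\bigl(M^{-12}+\lambda\varepsilon M^{-10}\bigr)\le C_ln^{-5}M^{-11}.
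\end{equation}

Let $v=\nabla^\perp(G_\Psi(W-\bar\omega)+e)$. Since $\|\nabla G_\Psi h\|_{L^\infty}\lesssim\|h\|_{L^4}$ for $h$ supported in $B_3$,
\begin{equation}\label{eq:v}
\|v\|_{L^\infty(\mathcal A)}\lesssim M^{-5}\|W-\bar\omega\|_{L^\infty}^{1/2}+M^{-11}.
\end{equation}
Thus particles in $\mathcal A$ move radially by $O(M^{-4})$ in total. This improves the support condition in \eqref{eq:bootstrap}.

On $\mathcal A'=\{3/4\le r\le9/4\}$, define $g(s,y)$ so that $I+g$ is the initial value of $I$ for the particle now at $y$. Then $W=F(I+g)$ on $\mathcal A'$, and $W=\bar\omega$ elsewhere. Let $g_\infty$ be the supremum of $|g|$ in space and time. By \eqref{eq:v}, $g_\infty\lesssim M^{-4}g_\infty^{1/2}+M^{-10}$. Consequently
\begin{equation}\label{eq:sup}
g_\infty\lesssim M^{-8},\qquad\|v\|_{L^\infty}\lesssim M^{-9},\qquad W-\bar\omega=-\mu g+O(M^{-16}).
\end{equation}
The function $I+g$ is transported. With $\mathcal Bg=\nu_ig+G_\Psi(\mu g)$, this gives
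\begin{equation}\label{eq:g}
\partial_sg+\partial_\theta\mathcal Bg=h-v\cdot\nabla g,\qquad\|h\|_{L^\infty}\lesssim n^{-5}M^{-11}.
\end{equation}

\emph{Step 3. The energy estimate.}
The operator $\mathcal B$ is symmetric on $L^2(\mu)$. The kernel of $G_\Psi-G$ is
\[ \frac1{2\pi}\log\frac{|\Psi(y)-\Psi(y')|}{|y-y'|}. \]
Proposition~\ref{prop:shapes} and \eqref{eq:size} therefore give $\|\mathcal B-\mathcal B_0\|\lesssim\lambda$ and $\|\partial_s\mathcal B\|\lesssim\lambda^2$.

Let $\bar g$ be the circular mean of $g$, and set
\[ \mathcal E=\langle\mathcal Bg,g\rangle-\langle G(\mu\bar g),\bar g\rangle. \]
Both $w_i$ and $w_i^*$ have centroid zero, so $\int\Psi\,(W-\bar\omega)\,dy=0$. By \eqref{eq:sup}, $|\langle g,y\rangle|\lesssim\lambda\|g\|+M^{-16}$. Applying \eqref{eq:coercive} to $g-\bar g$, and using $\nu\ge c$ for $\bar g$, we obtain
\begin{equation}\label{eq:E}
\|g\|^2\le C\mathcal E+CM^{-32}.
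\end{equation}

Put $q=\mathcal Bg-G(\mu\bar g)$. Then $\mathcal E'=2\langle q,\partial_sg\rangle+\langle(\partial_s\mathcal B)g,g\rangle$. Since $\mu$ and $G(\mu\bar g)$ are radial, $\langle q,\partial_\theta\mathcal Bg\rangle=0$. Next write $q=\nu_ig+q_1$, where $\|q_1\|_{C^1}\lesssim g_\infty$. The field $v$ is divergence-free, so
\[ \langle q,v\cdot\nabla g\rangle=-\frac12\int g^2\,v\cdot\nabla(\mu\nu_i)\,dy-\int g\,v\cdot\nabla(\mu q_1)\,dy=O(M^{-25}). \]

Let $\mathcal X=\sup_s\|g\|$. Since $g(0)=0$, equations \eqref{eq:g} and \eqref{eq:E} give
\[ \mathcal X^2\lesssim n^{-5}M^{-10}\mathcal X+M\lambda^2\mathcal X^2+M^{-24}. \]
Here $M\lambda^2\lesssim n^{-30}$, so $\mathcal X\lesssim n^{-5}M^{-10}$. By \eqref{eq:sup}, $\|W-\bar\omega\|_{L^2}\lesssim n^{-5}M^{-10}$.

All conditions in \eqref{eq:bootstrap} have now improved. There are finitely many cores, so these conditions hold on $[0,1]$.

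\emph{Step 4. Derivatives.}
As long as $\|W\|_{C^1}\le M^2$, the Schauder estimate, interpolation, and \eqref{eq:sup} give
\[ \|v\|_{C^1(\mathcal A)}\lesssim\|W-\bar\omega\|_{C^{1/2}}+M^{-11}\lesssim M^{-3}. \]
In the coordinates $(\theta,I)$, a tangent vector along a trajectory in $\mathcal A'$ satisfies
\[ \xi_\theta'=(\partial_I\nu_i)\xi_I+O(M^{-3}|\xi|),\qquad\xi_I'=O(M^{-3}|\xi|). \]
The norm $|\xi_\theta|+M|\xi_I|$ thus changes at relative rate $O(1/M)$. The linearized flow between any two times is therefore bounded by $CM$. It follows that $\|W\|_{C^1}\lesssim M$, which closes this assumption.

Let $l\ge2$, and let $\Phi$ be the flow on these trajectories. Suppose that the derivatives of $\Phi$ and $W$ of order less than $l$ are bounded by powers of $M$. Differentiate the trajectory equation $l$ times and use variation of constants, with the bound $CM$ for the linearized flow. This gives
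\[ \sup_s\|\Phi\|_{C^l}\le C_lM^{C_l}\bigl(1+\sup_s\|v\|_{C^l}\bigr). \]
The same bound holds for $W=\bar\omega\circ\Phi^{-1}$. The Schauder estimate also gives
\[ \|v\|_{C^l}\le C_l\bigl(1+\|W\|_{C^{l-1}}^{1/2}\|W\|_{C^l}^{1/2}\bigr). \]
Absorbing the square root bounds $\sup_s\|W\|_{C^l}$, and then $\sup_s\|\Phi\|_{C^l}$, by a power of $M$. This proves \eqref{eq:smooth}.
\end{proof}

\section{Limit of solution sequences and branching}\label{sec:limit}

\subsection{Common initial data and compactness}
Let $\omega_N^\sigma$ be the transported part of the solution in Proposition~\ref{prop:finite}. It consists of the background and the cores of levels $n\le N$, with their copies. By Proposition~\ref{prop:shapes}, each initial core is independent of $\sigma$ and of large $N$. Let $\omega_0$ be the sum of $f$ and all these initial cores.

The cores of level $n$ have total $L^p$ norm at most $Cn^{81}\ell_n^{2/p}$, and they lie in $B(0,n^{21}\ell_n)$. These norms are summable for each finite $p$, and each dipole has zero circulation. Taking $n_1$ large proves Theorem~\ref{thm:main}(i).

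For each fixed core, the bounds \eqref{eq:smooth} and the equations \eqref{eq:core} give compactness in $C([0,1];C^l)$ for every $l$. The same holds for the background. The tails are uniformly small, so all the $\omega_N^\sigma$ lie in a compact subset of $C([0,1];L^p)$ for each finite $p$.

Let $\mathcal S$ be the set of subsequential limits $(\sigma,\omega)$ of sequences $(\sigma_N,\omega_N^{\sigma_N})$ as $N\to\infty$. It is a compact subset of $\{0,1\}^Q\times C([0,1];L^2)$.

\begin{lemma}\label{lem:limit}
If $(\sigma,\omega)\in\mathcal S$, then $\omega$ has the properties in Theorem~\ref{thm:main}(ii). If also $(\sigma',\omega')\in\mathcal S$ and $\omega(t)=\omega'(t)$, then $\sigma=\sigma'$ on $Q\cap[0,t)$.
\end{lemma}

\begin{proof}
Pass to a further subsequence along which the background and every core converge. The prescribed levels tend to zero in $L^1\cap L^4$, so the transporting velocities converge uniformly to $K*\omega$. The limiting background and each limiting core are smooth and are transported by this velocity. Their supports are disjoint and accumulate only at the origin. Summing their transport equations shows that $\omega$ is a renormalized solution with datum $\omega_0$.

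On a core of level $n$ we have $a_i^{-1}\le n^{51}/|x|$ and $n\le\log(1/|x|)$. Thus \eqref{eq:smooth} gives \eqref{eq:symbol}.

The conclusions of Proposition~\ref{prop:cascade} pass to the limit. Each core is a connected component of $\{\omega(t)\ne0\}$ in $B(0,r_f)$, and its extreme value $M_iF(0)$ determines its level and sign. By Lemma~\ref{lem:separation}, the tubes of one level are disjoint. The position of the core therefore determines its chain and its copy. Hence $\omega(t)$ determines every vector $d_n(t)$ in every chain.

If $q_k<t$, then $I_{n-1}$ ends before $t$ for all large $n$. The two alternatives in \eqref{eq:record} exclude each other, so $\omega(t)$ determines $\sigma(q_k)$.
\end{proof}

\subsection{Proofs of the main results}
The value $\sigma(q_k)$ is first used at time $q_k+t_{2N}>q_k$. For every $N$ we therefore have
\begin{equation}\label{eq:causal}
\sigma=\sigma'\text{ on }Q\cap[0,t)\quad\Longrightarrow\quad\omega_N^\sigma=\omega_N^{\sigma'}\text{ on }[0,t].
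\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) was proved above. Fix one nonprincipal ultrafilter on $\mathbb N$, and let $\omega^\sigma$ be the limit of $\omega_N^\sigma$ along it. The limit exists by compactness, and $(\sigma,\omega^\sigma)\in\mathcal S$. Lemma~\ref{lem:limit} gives (ii) and the forward implication in (iii). The same ultrafilter is used for every $\sigma$, so \eqref{eq:causal} gives the reverse implication.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:every}]
Choose a sequence in $Q$ that decreases strictly to $t$. Split it into infinitely many disjoint infinite subsequences. Modify $\sigma$ by assigning an arbitrary constant value on each subsequence. This gives a continuum of maps that agree with $\sigma$ on $Q\cap[0,t)$. Any two of them differ somewhere in $(t,t')$ for every $t'>t$. Now apply Theorem~\ref{thm:main}(iii).
\end{proof}

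\begin{proof}[Proof of Corollary~\ref{cor:random}]
Let the values $\sigma(q)$ be independent fair coin tosses. The solution $\omega_N^\sigma$ depends on finitely many of them, so it is measurable. Along a subsequence, the laws of $(\sigma,\omega_N^\sigma)$ converge weakly to a law supported in $\mathcal S$.

Fix $t<t'$. By \eqref{eq:causal}, the restriction $\sigma|_{Q\cap[t,t')}$ is independent of $\omega_N^\sigma|_{[0,t]}$. Independence passes to the weak limit. By Lemma~\ref{lem:limit}, this restriction is a function of $\omega(t')$ on $\mathcal S$, and the function is continuous because $\mathcal S$ is compact. It maps the conditional law of $\omega(t')$ given $\omega|_{[0,t]}$ to the law of infinitely many fair coin tosses. The latter has no atoms, so neither does the former.
\end{proof}

\end{document}
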